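\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mult}{\mathrm{mult}}
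\newcommand{\cone}{\mathrm{cone}}

\begin{document}

\title[Optimal bounds for Hirzebruch-Milnor classes]{Optimal bounds for
Hirzebruch-Milnor classes of complete intersections, and Durfee inequalities
at all Hodge levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hirzebruch-Milnor class of an isolated complete intersection singularity
records the Hodge numbers of the Milnor fiber, and its outer coefficients
obstruct the higher Du Bois and higher rational properties. We determine how
large this class can be. In every dimension and codimension, and for every
$y\le 0$, we bound it by $\mu+\mu'$ times an explicit polynomial, where $\mu$
and $\mu'$ are the Milnor numbers of the singularity and of a general
hyperplane section. The polynomial is optimal. The bound comes from a sharp
Durfee-type inequality at each level of the Hodge filtration, and it gives
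Gaussian tail bounds for the Hodge numbers that do not depend on the
codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dirks, Maxim and Olano \cite{DMO} attached a Hirzebruch-Milnor class
$M_{y*}(X\subset Y)$ to every local complete intersection $X$ in a smooth
variety $Y$. They showed that its first and last few coefficients vanish when
$X$ is $k$-Du Bois or $k$-rational, and they proved converses. This paper
concerns the size of the coefficients that do not vanish. We ask how much of
the vanishing cohomology can lie far from the middle of the Hodge filtration.

The leading term of the class comes from a normal slice to the singular locus,
so the basic case is that of an isolated complete intersection singularity
(ICIS). Let $(X,0)\subset(\bC^N,0)$ be an ICIS of dimension $n\ge1$, defined by
$r=N-n$ equations, with Milnor fiber $\cF$ and Milnor number $\mu$. Put
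\[
s_q=\dim\gr_F^qH^n(\cF;\bC),\qquad P_X(t)=\sum_{q=0}^n s_qt^q .
\]
By \cite[Section 4.5]{DMO},
\begin{equation}\label{class}
M_{y*}(X\subset\bC^N)=(-1)^n(1+y)^rP_X(-y).
\end{equation}
We have $P_X(1)=\mu$, and $s_n$ is the geometric genus $p_g$.

For the coefficient $s_n$ our question is classical. Durfee \cite{Dur}
conjectured that $6p_g\le\mu$ when $n=2$. Kerner and N\'emethi \cite{KN} showed
that this fails for $r\ge2$. For $n\ge3$ they conjectured that
\begin{equation}\label{KNconj}
C_{n,r}\,p_g\le\mu,\qquad
C_{n,r}=\binom{N-1}{n}\frac{N!}{r!\,S(N,r)},
\end{equation}
where $S(N,r)$ is a Stirling number of the second kind. They proved
\eqref{KNconj} for homogeneous singularities, and in \cite{KN2} for certain
Newton non-degenerate ones. For hypersurfaces $C_{n,1}=(n+1)!$. There the
weighted homogeneous case is due to Yau and Zhang \cite{YZ}, and Du has
recently proposed a general proof that counts Frobenius coefficients; see
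\cite{GY} for an account and a refinement. The remaining Hodge numbers of a
hypersurface enter K.~Saito's problem on the limit distribution of the
spectrum \cite{Sa}, studied for instance in \cite{AS,EF}.

We bound the whole polynomial $P_X$, in any codimension. Define
\begin{equation}\label{defR}
R_{n,r}(t)=\binom{N-1}{n}^{-1}\,[z^N]
\left(\frac{\exp((1-t)z)-1}{1-t\exp((1-t)z)}\right)^{r},
\end{equation}
where $[z^N]$ takes the coefficient of $z^N$. This is a palindromic polynomial
of degree $n$, with $R_{n,r}(1)=1$ and $R_{n,r}(0)=1/C_{n,r}$. For $r=1$ it is
the normalized Eulerian polynomial. Let $\mu'$ be the Milnor number of a
general hyperplane section of $X$ through $0$. Our main result is the following
(see Section \ref{secmain}).

\begin{thm}\label{thmA}
For every ICIS of dimension $n\ge1$ defined by $r$ equations,
\begin{equation}\label{mainineq}
P_X(t)\le(\mu+\mu')\,R_{n,r}(t)\qquad\text{for all } t\ge0 .
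\end{equation}
Moreover $\mu'\le C\mu^{1-1/N}$, with $C$ depending only on $n$ and $r$. For
each $t\ge0$, as $X$ ranges over all such singularities,
\[
\limsup_{\mu\to\infty}\frac{P_X(t)}{\mu}=R_{n,r}(t).
\]
\end{thm}

Behind \eqref{mainineq} lies one inequality for each level of the Hodge
filtration. For $a\in\bR_{\ge0}^r$ write $|a|=\sum_i a_i$ and
$\nu(a)=\sum_i\lfloor a_i\rfloor$. For an integer $k\ge0$ put
\[
\Pi_k=\{a\in\bR^r_{\ge0}\mid \nu(a)\le k\},\qquad
c_k=\frac{(r-1)!}{(N-1)!}\int_{\Pi_k}|a|^n\,da .
\]

\begin{thm}\label{thmB}
For every ICIS as above and every $k\ge0$,
\begin{equation}\label{levelk}
\sum_{q=0}^k\binom{N+k-q}{N}s_q\le c_k(\mu+\mu'),\qquad
\sum_{q=0}^k\binom{N+k-q}{N}s_{n-q}\le c_k(\mu+\mu').
\end{equation}
In both inequalities the constant $c_k$ is optimal, for all $n$, $r$ and $k$.
\end{thm}

The first sum in \eqref{levelk} vanishes exactly when $X$ is $k$-Du Bois, and
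the second exactly when $X$ is $k$-rational (Theorem \ref{thmFL}). Thus Theorem
\ref{thmB} gives sharp topological bounds for the failure of these properties.
In Section \ref{secapp} we deduce two consequences. The first one does not
involve the codimension.

\begin{corollary}\label{corC}
Every ICIS of dimension $n$ satisfies
$P_X(t)\le(\mu+\mu')\left(\frac{1+t}{2}\right)^n$ for all $t\ge0$, and no
smaller function of $t$ works in all codimensions. In particular, for $u>0$,
\[
\sum_{|q-n/2|\ge u}s_q\le 2(\mu+\mu')\exp(-2u^2/n).
\]
\end{corollary}

\begin{corollary}\label{corD}
Let $n\ge2$. If $\mu+\mu'<1/c_k$, and in particular if
$\mu+\mu'<N!/(k+r)^N$, then $X$ is $k$-rational; equivalently, its minimal
exponent satisfies $\widetilde\alpha(X)>k+r$.
\end{corollary}

\begin{remark}\label{remlimit}
The term $\mu'$ cannot be omitted from \eqref{mainineq}. The cone over a smooth
intersection of two quintics in $\bP^3$ has $\mu=1024$ and $p_g=200$, by the
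formulas of \cite[Section 2]{KN}. On the other hand
$R_{2,2}(t)=(7+22t+7t^2)/36$, and $7\cdot1024/36<200$. For $k=0$, Theorem
\ref{thmB} reads $C_{n,r}\,p_g\le\mu+\mu'$. We do not prove that $\mu'$ can be
dropped from this inequality when $n\ge3$, which is the conjecture
\eqref{KNconj}.
\end{remark}

The proof has three steps. First we write the first sum in \eqref{levelk} as an
Euler characteristic and reduce modulo $p$. There it is governed by the
conjugate filtration on derived de Rham cohomology \cite{Bh}. Comparing this
filtration with the divided power filtration bounds the sum by the integral
over $\Pi_k$ of a convex function built from the Jacobian matrix. The leading
term construction of this function is in the spirit of \cite{LM}. As noted
above, Frobenius was applied to the genus of a hypersurface by Du. Second, a
correlation inequality on the simplex shows that the worst convex function is a
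multiple of $|a|^n$. This is a continuous counterpart, for all $k$, of the
combinatorial inequality in \cite{KN}. Third, cyclic covers restore the Hodge
symmetry and give the remaining inequalities; compare the use of suspensions in
\cite{EF}.

\medskip
{\bf Convention.} The germ $X$ is singular, but its embedding need not be
minimal. We set $s_q=0$ for $q\notin[0,n]$. The Milnor number of a
zero-dimensional complete intersection is its length minus one. We write $\ell$
for length and $\mult$ for Hilbert-Samuel multiplicity, with $\mult((1))=0$.
Exterior powers of complexes are derived, and cones and limits are homotopy
cones and limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge numbers of complete intersection singularities}

In this section we collect the Hodge theory that we need, study the polynomials
$R_{n,r}$, and interpret the first sum in \eqref{levelk}.

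\subsection{The Milnor fiber}
A smoothing of $X$ puts a mixed Hodge structure on $H^n(\cF)$. The numbers
$s_q$ do not depend on the smoothing; see \cite[Definition 2.10]{FL}. For curves
one has $s_1=\delta$ and $s_0=\mu-\delta$.

\begin{thm}[{\cite[Theorem 1.12]{FL}}]\label{thmFL}
An ICIS of dimension $n\ge2$ is $k$-Du Bois if and only if $s_q=0$ for all
$q\le k$. It is $k$-rational if and only if $s_{n-q}=0$ for all $q\le k$.
\end{thm}

By finite determinacy and Bertini's theorem, for $d\gg0$ there is a complete
intersection $\overline X\subset\bP^N$ of $r$ hypersurfaces of degree $d$ whose
only singularity is isomorphic to $(X,0)$. For $d\gg0$ the family of all
complete intersections of this multidegree induces a versal deformation of the
germ; see \cite[Chapter 6]{Lo}. Let $\overline X_{\rm sm}$ be a smooth member.
For a projective variety $W$ with Du Bois complexes $\underline\Omega^q_W$, put
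\[
\chi_y(W)=\sum_{i,q}(-1)^i\dim\gr_F^qH^i(W)\,(-y)^q
=\sum_q\chi(W,\underline\Omega^q_W)\,y^q .
\]
The following facts are standard. Part (b) is a case of Steenbrink's
semicontinuity \cite{St}.

\begin{lemma}\label{lemHodge}
\begin{itemize}
\item[(a)] $\chi_y(\overline X_{\rm sm})-\chi_y(\overline X)=(-1)^nP_X(-y)$.
\item[(b)] Suppose that $(X,0)$ has a one-parameter deformation whose nearby
fibers have $m$ singular points tending to $0$, each isomorphic to a germ $Z$.
Then $P_X-mP_Z$ has non-negative coefficients.
\item[(c)] If $L$ is the link of $X$, then $|s_q-s_{n-q}|\le b_{n-1}(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a family $W_\varepsilon$ of members over a smooth curve, where $W_0$
has isolated singularities. The total space is a local complete intersection,
so its constant sheaf shifted by $n+1$ is perverse. The vanishing cohomology is
therefore concentrated in degree $n$, and
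\[
\chi_y(W_\varepsilon)-\chi_y(W_0)=(-1)^nQ(-y)
\]
for a polynomial $Q$ with non-negative coefficients. If $W_\varepsilon$ is
smooth, $Q$ is the sum of the polynomials $P$ of the singular points of $W_0$.
This gives (a).

In (b), versality shows that $\overline X$ lies in the closure of the
constructible set of members with at least $m$ points of type $Z$. Choose a
family with $W_0=\overline X$ and with $W_\varepsilon$ in this set. Comparing
both with $\overline X_{\rm sm}$ gives $P_X=Q+\sum_zP_{(W_\varepsilon,z)}$,
where $z$ runs over the singular points of $W_\varepsilon$.

For (c), the map $H^n(\cF)^\vee(-n)=H^n_c(\cF)\to H^n(\cF)$ is a morphism of
mixed Hodge structures, and its kernel is a quotient of $H^{n-1}(L)$; see
\cite[Proposition 2.11]{FL}. Its cokernel has the same dimension as its kernel.
\end{proof}

\subsection{The extremal polynomials}
Let $G(t,z)$ be the series raised to the power $r$ in \eqref{defR}. With
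$g=(\exp((1-t)z)-1)/(1-t)$ we have
\begin{equation}\label{Gexp}
G=\frac{g}{1-tg}=z+\frac{1+t}{2}z^2+\cdots\ \in\bQ[t][[z]] .
\end{equation}
Also $G(1,z)=z/(1-z)$ and $G(1/t,tz)=tG(t,z)$. Hence $R_{n,r}$ is a polynomial,
and
\begin{equation}\label{Rsym}
R_{n,r}(1)=1,\qquad t^nR_{n,r}(1/t)=R_{n,r}(t).
\end{equation}
The identity $[z^N](\exp z-1)^r=r!\,S(N,r)/N!$ gives $R_{n,r}(0)=1/C_{n,r}$.

\begin{lemma}\label{lemR}
\begin{itemize}
\item[(a)] $\sum_{k\ge0}c_kt^k=R_{n,r}(t)/(1-t)^{N+1}$.
\item[(b)] Let $Z_d\subset\bC^N$ be the cone over a smooth complete intersection
$V\subset\bP^{N-1}$ of $r$ hypersurfaces of degree $d$. As $d\to\infty$,
\[
P_{Z_d}(t)=\binom{N-1}{n}d^NR_{n,r}(t)+O(d^{N-1}),\qquad
\mu'(Z_d)=O(d^{N-1}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t<1$ and $w$ small,
\[
\int_0^\infty t^{\lfloor a\rfloor}\exp(wa)\,da
=\frac{\exp w-1}{w(1-t\exp w)} .
\]
Raise this to the power $r$, take the coefficient of $w^n$, and put $w=(1-t)z$.
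The result is
\[
\int_{\bR^r_{\ge0}}t^{\nu(a)}|a|^n\,da
=\frac{(N-1)!}{(r-1)!}\,\frac{R_{n,r}(t)}{(1-t)^N}.
\]
Division by $1-t$ gives (a).

For (b), apply Lemma \ref{lemHodge}(a) to the projective cone; that formula
does not use versality. The $\chi_y$-genus of the projective cone is
$1-y\chi_y(V)=O(d^{N-1})$. By Hirzebruch's formula \cite{Hi}, the
$\chi_y$-genus of a smooth complete intersection of multidegree $(d,\dots,d)$
in $\bP^N$ is
\[
d^N[z^N]\left(\frac{\exp((1+y)z)-1}{\exp((1+y)z)+y}\right)^r+O(d^{N-1}).
\]
The series in parentheses is $-G(-y,-z)$, which gives the first formula. A
general hyperplane section of $Z_d$ is a homogeneous complete intersection of
the same multidegree in $\bC^{N-1}$, which gives the second.
\end{proof}

\subsection{A complex of finite length}\label{secC}
Put
\begin{equation}\label{deflambda}
\lambda_k=\sum_{q=0}^k\binom{N+k-q}{N}s_q,\qquad\text{so that}\qquad
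\sum_{k\ge0}\lambda_kt^k=\frac{P_X(t)}{(1-t)^{N+1}} .
\end{equation}
Until the end of Section \ref{secp}, we represent the germ by an affine part
$X={\rm Spec}\,\cO$ of $\overline X$. Here $\cO=S/I$,
$S=\bC[x_1,\dots,x_N]$ and $I=(f_1,\dots,f_r)$. The origin, with ideal $\fm$,
is the only singular point.

Fix a finite cubical hyperresolution $X_\bullet\to X$. If $K$ is a functor from
$S$-algebras to complexes of $S$-modules that satisfies Zariski descent, put
$\underline K=\lim R\Gamma(X_\bullet,K)$. There is a natural map
$K(\cO)\to\underline K$. We apply this to exterior powers of the cotangent
complex relative to $S$:
\[
K^i(B)=\textstyle\bigwedge^iL_{B/S}[-i],\qquad
C_i=\cone\bigl(K^i(\cO)\to\underline K^i\bigr).
\]
Since $L_{\cO/S}=I/I^2[1]$, the complex $K^i(\cO)$ is the free $\cO$-module of
divided powers $\Gamma^i(I/I^2)$, placed in degree $0$.

\begin{proposition}\label{propC}
We have $H^j_\fm(\underline K^i)=0$ for $j<n$. The cohomology of $C_i$ has finite
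length, is supported at the origin, and lies in degrees $n-1$ and $n$. Moreover,
\[
\sum_{i=0}^k\bigl(\ell(H^{n-1}C_i)-\ell(H^nC_i)\bigr)=\lambda_k .
\]
\end{proposition}

\begin{proof}
The triangle $L_{B/\bC}\to L_{B/S}\to B^N[1]$ gives $K^i(B)$ a natural finite
filtration with graded pieces
$\bigwedge^qL_{B/\bC}[-q]\otimes\Gamma^{i-q}(\bC^N)$, for $0\le q\le i$. So
$\underline K^i$ is an iterated extension of the complexes
$\underline\Omega^q_X[-q]$, and $C_i$ is an iterated extension of the complexes
\[
B_q=\cone\bigl(\textstyle\bigwedge^qL_{X/\bC}\to\underline\Omega^q_X\bigr)[-q].
\]
Each $B_q$ occurs $\binom{N-1+i-q}{N-1}$ times. It is bounded and coherent, and
it is acyclic away from the origin.

One has $\mathcal H^j\underline\Omega^q_X=0$ for $j+q>n$
\cite[Theorem 7.29]{PSt}. Since $X$ is a local complete intersection, one also
has ${\rm depth}\,\underline\Omega^q_X\ge n-q$, that is,
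$H^j_\fm(\underline\Omega^q_X)=0$ for $j+q<n$; see \cite{MP,PSh}. The first fact
gives $H^jC_i=0$ for $j>n$. The second gives the vanishing of
$H^j_\fm(\underline K^i)$. As $\cO$ is Cohen-Macaulay, it follows that
$H^jC_i=H^j_\fm(C_i)=0$ for $j<n-1$.

We compute the Euler characteristic of $B_q$ on $\overline X$. The relative
cotangent complex of the family of complete intersections is perfect and
commutes with base change. Hence
$\chi(\overline X,\bigwedge^qL_{\overline X/\bC})
=\chi(\overline X_{\rm sm},\Omega^q)$. Lemma \ref{lemHodge}(a) now gives
$\chi(B_q)=(-1)^{n-1}s_q$ for every $q\ge0$. Summing over $q\le i\le k$ finishes
the proof.
\end{proof}

\begin{remark}
The number $\lambda_k$ is the colength of the Hodge filtration $F_k$ in the Ext
filtration $E_k$ on the local cohomology module $H^r_I(S)$, as defined by
Musta\c{t}\u{a} and Popa \cite{MP}. Indeed, up to shift, the graded de Rham
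complexes of $F$ and $E$ are dual to $\underline\Omega^q_X$ and
$\bigwedge^qL_{X/\bC}$. Taking Euler characteristics gives
$(1-t)^{N+1}\sum_k\ell(E_k/F_k)t^k=P_X(t)$. We will not use this description.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Jacobian algebra and convexity}

In this section we attach a convex function to the Jacobian matrix of $X$, and
we estimate its integral over $\Pi_k$.

\subsection{Leading coefficients}
Let $A=\cO[v_1,\dots,v_r]$, graded by the degree in $v$. The \emph{Jacobian
algebra} is
\[
J=\cO[\xi_1,\dots,\xi_N]\subset A,\qquad
\xi_l=\sum_{i=1}^r\frac{\partial f_i}{\partial x_l}\,v_i .
\]
Since $X$ is smooth away from the origin, there is an integer $\alpha\ge1$ with
$\fm^\alpha A_1\subset J_1$. The Buchsbaum-Rim multiplicity $e(X)$ is defined by
\begin{equation}\label{defe}
\ell(A_m/J_m)=e(X)\frac{m^{N-1}}{(N-1)!}+O(m^{N-2}).
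\end{equation}
It depends only on the isomorphism class of the embedded germ.

\begin{lemma}\label{lemLG}
Let $H=\{x_1=0\}$ and assume that $(X\cap H,0)$ is an ICIS of dimension $n-1$.
Then $e(X)\le\mu(X)+\mu(X\cap H)$. If the linear coordinates are general, then
$\xi_2,\dots,\xi_N$ generate a reduction of $J_1$ at the origin, and
$e(X)=\mu+\mu'$.
\end{lemma}

\begin{proof}
We work at the origin. By the L\^e-Greuel formula \cite[(5.11)]{Lo}, the number
$\mu(X)+\mu(X\cap H)$ is the colength of the ideal of maximal minors of the
$r\times(n+r-1)$ matrix $(\partial f_i/\partial x_l)_{l\ge2}$. Over a
Cohen-Macaulay ring of dimension $n$, this colength equals the multiplicity of
the module generated by the columns \cite[Section 4]{BR}. That module is
contained in $J_1$, which gives the inequality. Finally, $n+r-1$ general
elements of $J_1$ generate a reduction, and a reduction has the same
multiplicity \cite[Chapter 16]{SH}.
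\end{proof}

Order the monomials in $v$ of each degree lexicographically. For $a\in\bN^r$,
let $\fa_a\subset\cO$ be the ideal of all $h$ such that $J_{|a|}$ contains an
element $hv^a+(\text{smaller monomials})$. Then
\begin{equation}\label{multi}
\fa_a\fa_b\subset\fa_{a+b},\qquad \fm^{\alpha|a|}\subset\fa_a,\qquad
\ell(A_m/J_m)=\sum_{|a|=m}\ell(\cO/\fa_a).
\end{equation}
The last identity is obtained by filtering $A_m$ by the monomial order. In the
same way, for any set $\Sigma$ of exponents of degree $m$ and any $\beta\ge0$,
\begin{equation}\label{trunc}
\ell\Bigl(A_m\Big/\Bigl(\fm^\beta J_m+\sum_{|a|=m,\ a\notin\Sigma}\cO v^a\Bigr)\Bigr)
\le\sum_{a\in\Sigma}\ell(\cO/\fm^\beta\fa_a).
\end{equation}
Both \eqref{multi} and \eqref{trunc} are valid over any field.

\begin{proposition}\label{propPhi}
There is a convex function $\Phi\colon\bR^r_{>0}\to\bR_{\ge0}$, homogeneous of
degree $n$ and bounded on bounded sets, such that for all
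$\theta\in\bR^r_{>0}$,
\begin{equation}\label{limits}
\Phi(\theta)=\lim_{m\to\infty}\frac{\ell(\cO/\fa_{\lfloor m\theta\rfloor})}{m^n}
=\lim_{m\to\infty}\frac{\mult(\fa_{\lfloor m\theta\rfloor})}{n!\,m^n}.
\end{equation}
It satisfies $\int_{|\theta|\le1}\Phi=e(X)/N!$.
\end{proposition}

\begin{proof}
Put $\phi(a)=(\mult(\fa_a)/n!)^{1/n}$ and $\ell(a)=\ell(\cO/\fa_a)$. We use the
Minkowski inequality of Teissier and Rees-Sharp \cite[Section 17.7]{SH}:
\[
\mult(\fa\fb)^{1/n}\le\mult(\fa)^{1/n}+\mult(\fb)^{1/n}.
\]
With \eqref{multi}, it shows that $\phi$ is subadditive and that
$\phi(a)\le C|a|$. So $\overline\phi(a)=\lim_m\phi(ma)/m$ exists and defines a
homogeneous subadditive function on $\bQ^r_{\ge0}$, with
$0\le\overline\phi(a)\le C|a|$. It extends to a continuous convex function on
$\bR^r_{>0}$. Put $\Phi=\overline\phi^{\,n}$, which is convex as well.

The local ring of $X$ at $0$ is analytically unramified. Hence the formula
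``volume equals multiplicity'' for graded families of ideals
\cite[Section 6]{Cu} gives $\lim_m\ell(ma)/m^n=\Phi(a)$ for integral $a$. (If
unit ideals occur, intersect them with $\fm$; this changes neither limit.)

If $a\le b$ coordinatewise, then $\fm^{\alpha|b-a|}\fa_a\subset\fa_b$, and
therefore
\begin{equation}\label{lip}
\phi(b)\le\phi(a)+C|b-a|,\qquad \ell(b)\le\ell(a)+C|b-a|\,|b|^{n-1}.
\end{equation}
For the second inequality we use that an ideal $\fb\supset\fm^s$, with $s\ge1$,
satisfies $\ell(\fb/\fm\fb)\le Cs^{n-1}$. To see this, let $x\in\fm$ be a
parameter. On $\fb/\fm^{s+1}$ the cokernel of $x$ has the same length as the
kernel. That kernel lies in the kernel of $x$ on $\cO/\fm^{s+1}$, whose length is
$\ell(\cO/(\fm^{s+1},x))$.

Given $\theta$, choose rational vectors with $0<\theta^-<\theta<\theta^+$
coordinatewise, with common denominator $D$. Put $m'=D\lfloor m/D\rfloor$. For
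large $m$ we have $m'\theta^-\le\lfloor m\theta\rfloor\le m'\theta^+$. Apply
\eqref{lip}, let $m\to\infty$, and then let $\theta^\pm\to\theta$. This proves
\eqref{limits}. By dominated convergence, $m^{-N}\sum_{|a|\le m}\ell(a)$ tends to
$\int_{|\theta|\le1}\Phi$. By \eqref{defe} and \eqref{multi}, it also tends to
$e(X)/N!$.
\end{proof}

The proof applies equally to the subalgebra generated by any submodule of $A_1$
whose cokernel is supported at the origin.

\subsection{A correlation inequality}
For $\rho>0$, let $\bE_\rho$ denote the average over the simplex
$\Delta_\rho=\{a\in\bR^r_{>0}\mid|a|=\rho\}$ with respect to Lebesgue measure.

\begin{proposition}\label{propcorr}
Let $\Psi$ be a bounded convex function on $\Delta_\rho$, and let
$w\colon\bN\to\bR_{\ge0}$ be non-increasing. Then
\begin{equation}\label{corr}
\bE_\rho[\Psi\cdot w(\nu)]\le\bE_\rho[\Psi]\cdot\bE_\rho[w(\nu)] .
\end{equation}
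\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let $r\ge2$.

\emph{Step 1: reduction to one variable.} Conditionally on $a_r=x$, the other
coordinates are $(\rho-x)\theta$, with $\theta$ uniform on the unit simplex of
$\bR^{r-1}$. Apply the induction hypothesis with the weight
$w(\,\cdot+\lfloor x\rfloor)$. It shows that the left side of \eqref{corr} does
not decrease if we replace $\Psi$ by $\psi(a_r)$, where
$\psi(x)=\bE\,\Psi((\rho-x)\theta,x)$. The right side is unchanged.

The function $\psi$ is bounded and convex, so it is an increasing limit of
piecewise linear convex functions. For affine $\psi$ there is equality in
\eqref{corr}, because $w(\nu)$ is symmetric in the coordinates. It therefore
suffices to treat $\Psi=(a_r-c)_+$ for $c\ge0$. Let $(*_c)$ be the assertion that
\eqref{corr} holds for this $\Psi$, for all $\rho$ and $w$. We have just seen
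that $(*_0)$ holds.

\emph{Step 2: if $0<j<\rho$ is an integer, then}
\begin{equation}\label{shift}
\bE_{\rho-j}[w(\nu+j)]\le\bE_\rho[w(\nu)] .
\end{equation}
Let $\omega(s)$ be the volume of $\{a\in[0,1)^r\mid|a|=s\}$. On $\Delta_\rho$, the
probability that $\nu=i$ is proportional to $\binom{i+r-1}{r-1}\omega(\rho-i)$.
On $\Delta_{\rho-j}$, the probability that $\nu+j=i$ is zero for $i<j$, and is
proportional to $\binom{i-j+r-1}{r-1}\omega(\rho-i)$ for $i\ge j$. Up to a
constant, the second law thus has density
\[
\mathbf 1_{i\ge j}\prod_{l=1}^{r-1}\frac{i-j+l}{i+l}
\]
with respect to the first. This density is non-decreasing in $i$, while $w$ is
non-increasing. So \eqref{shift} follows from Chebyshev's sum inequality.

\emph{Step 3: $(*_c)$ implies $(*_{c+j})$ for every integer $j>0$.} We may assume
$j<\rho$. Let $\pi$ be the probability that $a_r>j$. Conditionally on this event,
subtracting $j$ from $a_r$ gives a uniform point of $\Delta_{\rho-j}$ and lowers
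$\nu$ by $j$. By $(*_c)$ and \eqref{shift},
\begin{align*}
\bE_\rho[(a_r-c-j)_+w(\nu)]&=\pi\,\bE_{\rho-j}[(a_r-c)_+w(\nu+j)]\\
&\le\pi\,\bE_{\rho-j}[(a_r-c)_+]\cdot\bE_{\rho-j}[w(\nu+j)]\\
&\le\bE_\rho[(a_r-c-j)_+]\cdot\bE_\rho[w(\nu)] .
\end{align*}
In particular $(*_1)$ holds, and only the case $0<c<1$ remains.

\emph{Step 4: the case $0<c<1$.} Put $\overline w=\bE_\rho[w(\nu)]$,
$b=\min\{1,\rho\}$ and
\[
\Theta(c)=\bE_\rho\bigl[(a_r-c)_+(\overline w-w(\nu))\bigr].
\]
We must show that $\Theta\ge0$ on $[0,b]$. We have $\Theta(0)=\Theta'(0)=0$. We
also have $\Theta(b)\ge0$: this is $(*_1)$ if $b=1$, and it is trivial if
$b=\rho$. The derivative $\Theta'$ is absolutely continuous, and
\[
\Theta''(x)=h(x)\,\bigl(\overline w-\bE\,w(\nu((\rho-x)\theta))\bigr)
\qquad\text{for almost all } x\in(0,b),
\]
where $h\ge0$ is the density of $a_r$. The second factor is non-increasing in
$x$. So there is $x_0\in[0,b]$ such that $\Theta$ is convex on $[0,x_0]$ and
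concave on $[x_0,b]$. The initial conditions give $\Theta\ge0$ on the first
interval. On the second, $\Theta$ is concave and non-negative at both ends.
\end{proof}

\begin{corollary}\label{corint}
For every $k\ge0$, we have $\int_{\Pi_k}\Phi\le c_k\,e(X)$.
\end{corollary}

\begin{proof}
By homogeneity, $\bE_\rho[\Phi]=\kappa\rho^n$ for a constant $\kappa$. Then
\[
\frac{e(X)}{N!}=\int_{|a|\le1}\Phi
=\kappa\int_0^1\frac{\rho^{n+r-1}}{(r-1)!}\,d\rho ,
\]
so $\kappa=e(X)(r-1)!/(N-1)!$. Apply \eqref{corr} with $w$ the indicator function
of $\{0,\dots,k\}$, and integrate over $\rho$. This gives
$\int_{\Pi_k}\Phi\le\kappa\int_{\Pi_k}|a|^n\,da$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to positive characteristic}\label{secp}

In this section we prove the following comparison between the Hodge numbers and
the Jacobian algebra.

\begin{thm}\label{thmFrob}
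For every $k\ge0$, we have $\lambda_k\le\int_{\Pi_k}\Phi$.
\end{thm}

\subsection{The conjugate filtration}\label{secconj}
In this subsection $\bF$ is a finite field of characteristic $p$,
$S=\bF[x_1,\dots,x_N]$, and $\cO=S/I$, where $I$ is generated by a regular
sequence $f_1,\dots,f_r$. Let $\Fr^*$ be the pullback by the Frobenius of $S$.
It is exact, it commutes with $R\Gamma_\fm$, and it multiplies the length of a
module supported at the origin by $p^N$.

We use the following results of Bhatt on the derived de Rham complex $\dR_{B/S}$
of an $S$-algebra $B$.
\begin{itemize}
\item[(i)] It has a natural increasing \emph{conjugate filtration} $\Fil_\bullet$,
with $\Fil_{-1}=0$ and $\gr_i=\Fr^*K^i(B)$ \cite[Proposition 3.5]{Bh}. The
filtered complex commutes with derived base change \cite[Proposition 2.7]{Bh}.
\item[(ii)] For a quotient by a regular sequence, it is naturally the divided
power envelope \cite[Theorem 3.27, Corollary 3.40]{Bh}.
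\end{itemize}

We write $\gamma_a$ for divided powers, with multi-indices, and
$B\langle u\rangle$ for a divided power polynomial algebra. Put
$D_k=\Fil_k\dR_{\cO/S}$.

\begin{lemma}\label{lemDk}
The complex $D_k$ is the $S$-submodule of the divided power envelope of $I$
generated by the $\gamma_a(f)$ with $a\in p\Pi_k\cap\bN^r$. The divided power
filtration on $D_k$ is finite, and its $j$-th graded piece is the free
$\cO$-module with basis $\gamma_a(f)$, where $a$ runs over
\[
\Sigma_j=\{a\in p\Pi_k\cap\bN^r\mid|a|=j\}.
\]
\end{lemma}

\begin{proof}
Consider first the map $\bF[T_1,\dots,T_r]\to\bF$, for which everything is
$\bZ^r$-graded. By (ii), its derived de Rham complex is $\bF\langle T\rangle$, in
which each weight $a\in\bN^r$ occurs once. By (i), the piece $\gr_i$ lies in
cohomological degree $0$ and has the weights $pb+b'$, with $|b|=i$ and
$0\le b'_l<p$. So $\Fil_k$ is the span of the $\gamma_a(T)$ with $a\in p\Pi_k$.
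Now base change along $T_i\mapsto f_i$. Since $f$ is a regular sequence, this
operation is exact on modules supported at $T=0$.
\end{proof}

For any $S$-algebra $B$, write $B\otimes_\bF S=B[u_1,\dots,u_N]$, with
$u_l=1\otimes x_l-x_l\otimes1$. The factorization $S\to B\otimes_\bF S\to B$ gives
a natural \emph{Taylor map}
\[
\tau\colon\dR_{B/S}\longrightarrow\dR_{B/B[u]}=B\langle u_1,\dots,u_N\rangle .
\]
It is $S$-linear when $x_l$ acts on the target as $x_l+u_l$. Since $u_l^p=0$, the
target is the direct sum $\bigoplus_bB\,\gamma_b(u)$ as a module over the subring
$S^p$. Local cohomology at the origin can be computed over $S^p$, so it respects
this decomposition.

For $B=\cO$, fact (ii) identifies $\tau$ with the map of divided power envelopes
induced by $h(x)\mapsto h(x+u)$. It preserves the divided power filtrations. On
graded pieces it is the $\cO$-linear map
\begin{equation}\label{taylor}
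\gamma_a(f)\longmapsto\prod_i\gamma_{a_i}
\Bigl(\sum_l\frac{\partial f_i}{\partial x_l}u_l\Bigr)
=\sum_{|b|=|a|}g_{ab}\,\gamma_b(u),
\qquad\text{where }\ \xi^b=\sum_ag_{ab}v^a .
\end{equation}
The equality is a universal identity with integer coefficients. It is obtained
by expanding $\exp(\sum_{i,l}v_i\frac{\partial f_i}{\partial x_l}u_l)$ in two
ways.

\subsection{Proof of Theorem \ref{thmFrob}}
We return to the complex variety $X$ and fix $k$. Choose $\beta\ge1$ with
$\fm^\beta H^{n-1}(C_0)=0$, and put
\[
\fb_b=\fm^{\beta+2r\alpha}\fa_b\qquad(b\in\bN^r).
\]
Fix also an integer $m\ge1$. The numbers $\alpha$ and $\beta$ do not depend on
$m$.

\emph{Step 1: spreading out.} Choose models of $X$ and $X_\bullet$ over a finitely
generated subring $\Lambda\subset\bC$. After localizing $\Lambda$, the fiber over
each closed point has the following properties.
\begin{itemize}
\item[(1)] The sequence $f$ is regular, the conclusions of Proposition
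\ref{propC} hold for $i\le k$ with the same number $\lambda_k$, and $\fm^\beta$
kills $H^{n-1}(C_0)$.
\item[(2)] We have $\fm^\alpha A_1\subset J_1$. For each of the finitely many
$b\in m\Pi_k\cap\bN^r$, the ideal $\fa'_b$ of leading coefficients of the fiber
contains the reduction of $\fa_b$.
\item[(3)] For these $b$, the reduction of $\fb_b$ has the same Hilbert-Samuel
function as $\fb_b$.
\end{itemize}
Indeed, $\underline K^i$ and $C_i$ are bounded coherent complexes whose formation
commutes with derived base change. So (1) follows from generic freeness for the
cohomology of $C_i$ and of $R{\rm Hom}_S(\underline K^i,S)$, together with local
duality. Property (2) is expressed by finitely many identities. Property (3)
follows from generic freeness for the associated graded rings of the $\fb_b$.

In Steps 2 and 3 we work on such a fiber, of characteristic $p$, and use the
notation of Section \ref{secconj}.

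\emph{Step 2: a large module of local cohomology classes.} The cone of
$D_k\to\underline{\Fil_k\dR}$ is an iterated extension of
$\Fr^*C_0,\dots,\Fr^*C_k$. By (1), its cohomology has finite length and lies in
degrees $n-1$ and $n$. Call its cohomology in degree $n-1$ by $U$. Taking Euler
characteristics and discarding the cohomology in degree $n$, we get
\begin{equation}\label{Ularge}
\ell(U)\ge p^N\lambda_k .
\end{equation}
By (1) we also have $H^{n-1}_\fm(\underline{\Fil_k\dR})=0$. Hence
\[
U=\ker\bigl(H^n_\fm(D_k)\to H^n_\fm(\underline{\Fil_k\dR})\bigr).
\]

Put $E=H^n_\fm(\cO)$. Naturality of the Taylor map gives a commutative square
\[
\begin{array}{ccc}
H^n_\fm(D_k)&\longrightarrow&H^n_\fm(\underline{\Fil_k\dR})\\[2pt]
{\scriptstyle\tau}\big\downarrow&&\big\downarrow{\scriptstyle\tau}\\[2pt]
\bigoplus_bE\,\gamma_b(u)&\longrightarrow&
\bigoplus_bH^n_\fm(\underline K^0)\,\gamma_b(u).
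\end{array}
\]
So for $\eta\in U$, every coefficient of $\tau(\eta)$ lies in
$\ker(E\to H^n_\fm(\underline K^0))=H^{n-1}(C_0)$. In particular, every
coefficient is killed by $\fm^\beta$.

\emph{Step 3: initial terms.} The graded pieces of $D_k$ in Lemma \ref{lemDk} are
free $\cO$-modules, so they have local cohomology only in degree $n$. Thus
$H^n_\fm(D_k)$ has a finite filtration with graded pieces
$\bigoplus_{a\in\Sigma_j}E\,\gamma_a(f)$. Give $U$ the induced filtration.

Let $\eta\in U$ lie in the $j$-th step, with initial term
$\sum_{a\in\Sigma_j}\eta_a\gamma_a(f)$. We regard this term as the $\cO$-linear map
\[
\overline\eta\colon A_j\to E,\qquad
\overline\eta(v^a)=\begin{cases}\eta_a&a\in\Sigma_j,\\0&a\notin\Sigma_j.\end{cases}
\]
By \eqref{taylor}, for $|b|=j$ the coefficient of $\gamma_b(u)$ in $\tau(\eta)$ is
$\sum_ag_{ab}\eta_a=\overline\eta(\xi^b)$. The elements $\xi^b$ generate $J_j$. So
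by Step 2, $\overline\eta$ vanishes on $\fm^\beta J_j$. We obtain an injection
\[
\gr^jU\hookrightarrow{\rm Hom}_\cO\Bigl(A_j\Big/\Bigl(\fm^\beta J_j+
\sum_{|a|=j,\ a\notin\Sigma_j}\cO v^a\Bigr),\,E\Bigr).
\]
Since $\cO$ is Gorenstein, $E$ is the injective hull of the residue field, and
${\rm Hom}_\cO(-,E)$ preserves the length of modules supported at the origin. Sum
over $j$, and use \eqref{trunc} and \eqref{Ularge}. This yields
\begin{equation}\label{modp}
p^N\lambda_k\le\sum_{a\in p\Pi_k\cap\bN^r}\ell(\cO/\fm^\beta\fa'_a).
\end{equation}

\emph{Step 4: passage to the limit.} Put $h=\lfloor p/m\rfloor$, and take $p$ so
large that $h\ge m(k+1)+1$. For $a\in p\Pi_k\cap\bN^r$ let $b=\lfloor ma/p\rfloor$.
Then $b\in m\Pi_k\cap\bN^r$, and
\[
0\le a_i-hb_i\le p/m+b_i\le2h .
\]
By (2) and \eqref{multi}, the ideal $\fm^\beta\fa'_a$ contains the $h$-th power of
the reduction of $\fb_b$. Each $b$ arises from at most $(h+1)^r$ exponents $a$.
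So \eqref{modp} and (3) give
\[
p^N\lambda_k\le(h+1)^r\sum_{b\in m\Pi_k\cap\bN^r}\ell(\cO/\fb_b^h),
\]
where the lengths are now computed over $\bC$. This holds for arbitrarily large
primes $p$. Let $p\to\infty$ and apply the Minkowski inequality:
\[
\lambda_k\le\frac1{m^N}\sum_{b\in m\Pi_k\cap\bN^r}\frac{\mult(\fb_b)}{n!}
\le\frac1{m^r}\sum_{b\in m\Pi_k\cap\bN^r}
\frac1{n!}\Bigl(\frac{\mult(\fa_b)^{1/n}+C}{m}\Bigr)^n .
\]
Here $C=(\beta+2r\alpha)\,\mult(\fm)^{1/n}$ does not depend on $m$. Note that
$\lfloor m\theta\rfloor\in m\Pi_k$ if and only if $\theta\in\Pi_k$. By
\eqref{limits} and dominated convergence, the right side tends to
$\int_{\Pi_k}\Phi$ as $m\to\infty$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounds for Hirzebruch-Milnor classes}

We now combine the preceding results and prove the statements of the
introduction. From here on $X$ denotes a germ again.

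\subsection{The main inequalities}\label{secmain}
For power series in $t$, we write $\preceq$ for the coefficientwise order.
Theorem \ref{thmFrob} and Corollary \ref{corint} give $\lambda_k\le c_ke(X)$ for
all $k$. By \eqref{deflambda} and Lemma \ref{lemR}(a), this says that every ICIS
satisfies
\begin{equation}\label{onesided}
\frac{P_X(t)}{(1-t)^{N+1}}\preceq e(X)\,\frac{R_{n,r}(t)}{(1-t)^{N+1}} .
\end{equation}
The polynomial $P_X$ need not be palindromic, so \eqref{onesided} controls only
one end of the Hodge filtration. The next statement controls both.

\begin{thm}\label{thmsym}
There is a polynomial $\widetilde P\succeq P_X$ with
$t^n\widetilde P(1/t)=\widetilde P(t)$ and $\widetilde P(1)=\mu+\mu'$, such that
\[
\frac{\widetilde P(t)}{(1-t)^{N+1}}\preceq(\mu+\mu')\,
\frac{R_{n,r}(t)}{(1-t)^{N+1}} .
\]
\end{thm}

\begin{proof}
Choose general linear coordinates, let $H=\{x_1=0\}$, and put
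\[
X_m=\{f(w^m,x_2,\dots,x_N)=0\}\subset\bC^N .
\]
This is the cyclic cover of degree $m$ of $X$ branched along $X\cap H$. It is an
ICIS, and its section $\{w=0\}$ is $X\cap H$. The ideal of minors in the
L\^e-Greuel formula for $X_m$ is the pullback of the one for $X$, under a flat map
of degree $m$. So Lemma \ref{lemLG} and its proof give
\begin{equation}\label{cover}
e(X_m)\le\mu(X_m)+\mu'=m(\mu+\mu').
\end{equation}
For small $\varepsilon\ne0$, the variety
$\{f(w^m-\varepsilon,x_2,\dots,x_N)=0\}$ has $m$ singular points isomorphic to
$X$. By Lemma \ref{lemHodge}(b), we have $P_{X_m}\succeq mP_X$.

Next, the Betti numbers of the link of $X_m$ are bounded independently of $m$.
Indeed, the germ $X_m\setminus\{w=0\}$ is homotopy equivalent to a bundle over the
circle whose fiber is the Milnor fiber of $x_1|_X$. Its complement in
$X_m\setminus\{0\}$ is the smooth divisor $(X\cap H)\setminus\{0\}$. The Wang and
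Gysin sequences give the bound. By Lemma \ref{lemHodge}(c), the coefficients of
$P_{X_m}(t)-t^nP_{X_m}(1/t)$ are therefore bounded.

By \eqref{cover}, the polynomials $P_{X_m}/m$ have bounded coefficients, and their
values at $1$ tend to $\mu+\mu'$. Let $\widetilde P$ be the limit of a subsequence.
It is palindromic and it dominates $P_X$. The last inequality follows from
\eqref{onesided} for $X_m$, together with \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Both $P_X(t)$ and $t^nP_X(1/t)$ are $\preceq\widetilde P(t)$. So \eqref{levelk}
follows by taking the coefficient of $t^k$ in Theorem \ref{thmsym}. For the cones
$Z_d$, the ratio of the two sides of either inequality tends to $1$, by Lemma
\ref{lemR} and \eqref{Rsym}.
\end{proof}

For Theorem \ref{thmA} we also need to know that $\mu'$ is of lower order.

\begin{lemma}\label{lemlower}
We have $\mu'\le C\mu^{1-1/N}$, with $C$ depending only on $n$ and $r$.
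\end{lemma}

\begin{proof}
In this proof, $C$ denotes various constants depending only on $n$ and $r$. For
$1\le j\le n$, let $X^{(j)}$ be the section of dimension $j$ of $X$ by a very
general linear flag through $0$. Put $e_j=e(X^{(j)})$, let $e_0\ge2$ be the
multiplicity of $X$, and define $\sigma>0$ by $e_n=e_0\sigma^n$.

In Lemma \ref{lemLG}, the elements $\xi_2,\dots,\xi_N$ generate a reduction of
$J_1$, and they restrict to the generators of the Jacobian algebra of $X\cap H$.
By iteration, $e_j$ is the multiplicity of the image of $J$ in
$\cO_{X^{(j)}}[v]$. The ideals of leading coefficients of this image contain the
ideals $\fa_a\cO_{X^{(j)}}$. The multiplicities of the latter are mixed
multiplicities of $\fa_a$ and $\fm$. So the Teissier-Rees-Sharp inequalities
\cite[Sections 17.4, 17.7]{SH} give
\[
\mult(\fa_a\cO_{X^{(j)}})\le\mult(\fa_a)^{j/n}e_0^{1-j/n}.
\]
By Proposition \ref{propPhi} and H\"older's inequality,
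\begin{equation}\label{holder}
e_j\le Ce_0^{1-j/n}\int_{|\theta|\le1}\Phi^{j/n}\le Ce_0\sigma^j .
\end{equation}
The bound $e_j\le Ce_0\sigma^j$ holds trivially for $j=0$ as well.

The curve $X^{(1)}\subset\bC^{r+1}$ has at most $e_0$ branches. Milnor's formula
gives $e_1=\mu(X^{(1)})+e_0-1\ge2\delta$. Compare the colengths of $\fm^s$ in the
local ring of the curve and in its normalization. This gives
\[
\delta\ge se_0-\binom{s+r}{r+1}\ge s(e_0-s^r)\qquad(s\ge1).
\]
Taking $s=\lfloor(e_0/2)^{1/r}\rfloor$, we find $e_1\ge\frac14e_0^{1+1/r}$.

By \eqref{holder} for $j=1$, we get $e_0\le C\sigma^r$, and hence
$e_n\le C\sigma^N$. By \eqref{holder} for $j=n-1$,
\[
\mu'\le e_{n-1}\le Ce_n/\sigma\le Ce_n^{1-1/N}=C(\mu+\mu')^{1-1/N}.
\]
If $\mu'\le\mu$, this is the claim. Otherwise it shows that $\mu'\le C$, and the
claim follows since $\mu\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
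For $0\le t<1$, Theorem \ref{thmsym} gives
$\widetilde P(t)\le(\mu+\mu')R_{n,r}(t)$. Both sides are palindromic and they
agree at $t=1$, so the inequality holds for all $t\ge0$. Since
$P_X\preceq\widetilde P$, this proves \eqref{mainineq}. By Lemma \ref{lemlower},
the upper limit is at most $R_{n,r}(t)$. By Lemma \ref{lemR}(b), this value is
reached along the cones $Z_d$.
\end{proof}

\subsection{Applications to higher singularities}\label{secapp}

\begin{proof}[Proof of Corollary \ref{corC}]
Embed the cones $Z_d$ in $\bC^{N+1}$ by adding a linear equation. This changes
none of $P_{Z_d}$, $\mu$ and $\mu'$. Apply \eqref{mainineq} with $r+1$ in place of
$r$, and let $d\to\infty$. We get $R_{n,r}(t)\le R_{n,r+1}(t)$ for $t\ge0$. By
\eqref{Gexp},
\[
R_{n,r}(t)=\binom{n+r-1}{n}^{-1}[z^n]\Bigl(1+\frac{1+t}{2}z+\cdots\Bigr)^r
\longrightarrow\Bigl(\frac{1+t}{2}\Bigr)^n\qquad(r\to\infty).
\]
Together with Lemma \ref{lemR}(b), this proves the first assertion and its
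optimality. For $t=\exp(2x)$ it reads
\[
\sum_qs_q\exp\bigl(2x(q-n/2)\bigr)\le(\mu+\mu')\cosh^nx
\le(\mu+\mu')\exp(nx^2/2).
\]
The choices $x=\pm2u/n$ bound the two tails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
If $c_k(\mu+\mu')<1$, the second sum in \eqref{levelk} is a non-negative integer
less than $1$. So $X$ is $k$-rational by Theorem \ref{thmFL}. This is equivalent
to $\widetilde\alpha(X)>k+r$ by \cite{CDM}. Finally,
$\Pi_k\subset\{|a|\le k+r\}$, so $c_k\le(k+r)^N/N!$.
\end{proof}

We end with the consequence for singularities that are not isolated. It concerns
the leading term of the normalized class $\widehat M_{y*}$ of \cite{DMO}. We make
no claim about the terms of lower homological degree.

\begin{corollary}
Let $X\subset Y$ be a reduced local complete intersection of pure codimension $r$
in a smooth complex variety. Let $\Sigma$ be an irreducible component of
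${\rm Sing}(X)$ of maximal dimension, and put $n=\dim X-\dim\Sigma$. Let $\mu$ and
$\mu'$ be the invariants of a normal slice $X^\perp$ at a general point of
$\Sigma$. Then the coefficient $m_\Sigma(y)$ of $[\Sigma]$ in
$\widehat M_{y*}(X\subset Y)$ satisfies
\[
|m_\Sigma(y)|\le(\mu+\mu')\,|1+y|^r\,R_{n,r}(-y)\qquad\text{for all }y\le0 .
\]
\end{corollary}

\begin{proof}
By \cite[Section 4.5]{DMO}, $m_\Sigma(y)$ is the class \eqref{class} of the ICIS
$X^\perp$. Apply Theorem \ref{thmA} to $X^\perp$.
\end{proof}

\end{document}
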